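# The BGMN decomposition via Hecke modifications and perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tevelev and Torres on the derived category of the moduli space of stable rank two bundles with fixed odd determinant on a curve $C$. The direct image to $C^{2r}$ of a tensor product of $2r$ universal bundles is, for $r<g$, a shifted line bundle on the reduced union of the diagonals indexed by perfect matchings. Full faithfulness and the delicate semiorthogonality relations then follow from the sign of a transposition.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge2$. Let $N$ be the moduli space of stable rank two bundles on $C$ with fixed determinant $\Lambda$ of odd degree. Let $\theta$ be the ample generator of $\operatorname{Pic}N$, and let $\mathcal E$ be the Poincaré bundle with $\det\mathcal E_x\cong\theta$.

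The quotient map $\tau:C^n\to C^{(n)}=C^n/\mathfrak S_n$ is finite and flat. For a vector bundle $F$ on $C\times Y$, let $F_i$ be its pullback to $C^n\times Y$ along the $i$-th projection. Let $F^{\boxtimes n}$ and $\overline F^{\boxtimes n}$ be the invariant and anti-invariant summands of the vector bundle $\tau_*(F_1\otimes\dots\otimes F_n)$ on $C^{(n)}\times Y$. Write $\mathcal G_n,\overline{\mathcal G}_n\subset D^b(N)$ for the images of $D^b(C^{(n)})$ under the Fourier–Mukai functors with kernels $\mathcal E^{\boxtimes n}$ and $\overline{\mathcal E}^{\boxtimes n}$.

**Theorem** ([TT, Theorem 1.1]). *Both functors are fully faithful for $0\le n\le g-1$. The following sequence, read row by row, is semiorthogonal:*

$$
\begin{array}{ll}
\theta^{-1}\otimes\mathcal G_0,\ \ \theta^{-2}\otimes\mathcal G_2,\ \ \theta^{-3}\otimes\mathcal G_4,\ \dots&\quad(\text{indices}\le g-1),\\
\dots,\ \theta^{-3}\otimes\overline{\mathcal G}_5,\ \ \theta^{-2}\otimes\overline{\mathcal G}_3,\ \ \theta^{-1}\otimes\overline{\mathcal G}_1&\quad(\text{indices}\le g-1),\\
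\mathcal G_0,\ \ \theta^{-1}\otimes\mathcal G_2,\ \ \theta^{-2}\otimes\mathcal G_4,\ \dots&\quad(\text{indices}\le g-2),\\
\dots,\ \theta^{-2}\otimes\overline{\mathcal G}_5,\ \ \theta^{-1}\otimes\overline{\mathcal G}_3,\ \ \overline{\mathcal G}_1&\quad(\text{indices}\le g-2).
\end{array}
$$

*Hence $D^b(N)=\langle\mathcal P,\mathcal A\rangle$, where $\mathcal A$ is generated by this sequence and $\mathcal P=\mathcal A^\perp$. There are two blocks $D^b(C^{(n)})$ for each $n\le g-2$ and one for $n=g-1$.*

### Previous work

The decomposition was conjectured by Narasimhan and by Belmans, Galkin and Mukhopadhyay [BGM]. The block with $n=1$ was constructed in [BO, FK, Na]. The block with $n=2$ was constructed in [LN], under restrictions on $C$. There are two known approaches to the general case.

* Tevelev and Torres [TT] use Thaddeus's flips of moduli of stable pairs, windows, a study of seminormal strata, and several nested inductions.
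* Xu and Yau [XY] independently obtained such a decomposition by a shorter argument. It rests on Teleman's Borel–Weil–Bott theorem [T1], proved through loop groups, in a version twisted to odd degree. It also uses $\Theta$-stratifications, and it treats nonreduced divisors by $\mathfrak{sl}_2[t]$-modules and induction. Xu [Xu] extends this approach to other groups using global Weyl modules. Lee and Moon [LM] also use Teleman's theorem, in higher rank.

Tevelev [Te] later proved that $\mathcal P=0$. That statement is not part of the theorem above, and we neither use nor reprove it.

### What is new

The contribution is the proof, which makes two simplifications.

1. The Borel–Weil–Bott input is replaced by the cohomology of line bundles on $\mathbb P^1$, applied to the two projections of one Hecke correspondence (Lemma 1).
2. The analysis of nonreduced divisors is replaced by Proposition 4, which describes a single sheaf on $C^{2r}$. It treats all multiplicities, both kernels, full faithfulness and semiorthogonality within rows at once, with no induction.

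No stable pairs, loop groups, current algebras or window categories appear. Beyond textbook material, we use only the three classical facts stated in §2.

Several ideas are borrowed. Computing on the stack of all bundles and then restricting to $N$ is the plan of [XY], where a comparison of cohomological amplitude with codimension also appears. Lemma 1 imitates Demazure's proof of Bott's theorem [De]. Hecke correspondences were used for small $n$ in [NR, Na, LN]. Lemma 2 is a case of Teleman's quantization argument [T2, TW], and Lemma 5 has counterparts in [TT, XY]; we prove both. Step 2 of Proposition 4 is the acyclicity lemma [PS], used as in Mumford's computation of the cohomology of the Poincaré line bundle [Mu, §13].

## 2. Notation and classical facts

For a line bundle $\xi$ on $C$ of any degree, let $\mathcal B_\xi$ be the smooth stack of all rank two bundles $E$ with an isomorphism $\det E\cong\xi$. On each of these stacks, write $V$ for the universal bundle on $C\times\mathcal B_\xi$, and put

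$$
L=\det R\Gamma(C,V)^{-1},\qquad S^a_x=\operatorname{Sym}^aV_x,\qquad S^{-1}_x=0,\qquad V_{\mathbf x}=V_{x_1}\otimes\dots\otimes V_{x_n}
$$

for $x\in C$ and $\mathbf x\in C^n$. The line bundle $\det V_x$ is trivial, so $S^a_x$ and $V_{\mathbf x}$ are self-dual. Put $\mathcal B=\mathcal B_\Lambda$. We call a sheaf *acyclic* if all its cohomology vanishes, including $H^0$.

**(A) The variety $N$** [Ra, DN]. It is smooth, connected and projective, with $\operatorname{Pic}N=\mathbb Z\theta$ and $\omega_N=\theta^{-2}$. In particular $H^*(N,\mathcal O)=\mathbb C$ by Kodaira vanishing. Moreover $\theta=\det R\Gamma(C,\mathcal E\otimes F)^{-1}$, where $F$ is a rank two bundle with $\chi(E\otimes F)=0$ for $E\in N$.

The stable locus $\mathcal B^s\subset\mathcal B$ is a $\{\pm1\}$-gerbe over $N$. Bundles on which $-1$ acts trivially descend to $N$ with the same cohomology, and we keep the same names for them. Since $\chi(E)$ is odd, $-1$ acts by $-1$ on both $V$ and $L$.

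The class $[F]-2[\mathcal O_C]\in K_0(C)$ is a combination of classes of points, and $\det V_x$ is trivial. So (A) gives the first of the identities

$$
\theta=L^2,\qquad \mathcal E=V\otimes L. \tag{1}
$$

The second holds because $V\otimes L$ descends to a Poincaré bundle with the required determinant, and $\operatorname{Pic}N$ is torsion-free.

**(B) The Harder–Narasimhan stratification** [AB; TW, §1]. For odd $e\ge1$, let $\Sigma_e$ be the stack of extensions

$$0\to A\to E\to B\to0,\qquad B=\Lambda\otimes A^{-1},\quad \deg A-\deg B=e.$$

Then $\mathcal B$ is the union of finite type open substacks $\mathcal B^s=\mathcal U_{-1}\subset\mathcal U_1\subset\mathcal U_3\subset\cdots$, where $\Sigma_e$ is a smooth closed substack of $\mathcal U_e$ with complement $\mathcal U_{e-2}$. Its normal bundle $\nu$ has fibres $H^1(C,A^{-1}\otimes B)$, of dimension $e+g-1$.

**(C) The Bondal–Orlov criterion** [BO, Theorem 1.1]. A Fourier–Mukai functor $\Phi:D^b(X)\to D^b(N)$, with $X$ smooth and projective, is fully faithful if the following hold for all closed points $x,y$:

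* $\operatorname{Hom}(\Phi\mathcal O_x,\Phi\mathcal O_x)=\mathbb C$;
* $\operatorname{Ext}^i(\Phi\mathcal O_x,\Phi\mathcal O_y)=0$ unless $x=y$ and $0\le i\le\dim X$.

Semiorthogonality of the images of two such functors can also be tested on skyscraper sheaves, since these form a spanning class and the functors have both adjoints.

## 3. Cohomology with the points fixed

**Lemma 1.** *Let $x\in C$, and let $W$ be a tensor product of bundles $S^b_y$ with $y\ne x$. If $a,\ell\ge0$ and $a+\ell>0$, then*

$$
H^i\big(\mathcal B_\xi,\ L^{-\ell}\otimes S^a_x\otimes W\big)\cong H^{i-1}\big(\mathcal B_{\xi(-x)},\ L^{-\ell}\otimes S^{a+\ell-2}_x\otimes W\big).
$$

*Also $H^*(\mathcal B_\xi,\mathcal O)\cong H^*(\mathcal B_{\xi(-x)},\mathcal O)$.*

*Proof.* Let $\mathcal Y$ be the stack of inclusions $E'\subset E$, where $E\in\mathcal B_\xi$ and $E/E'$ has length one and is supported at $x$. Let $p:\mathcal Y\to\mathcal B_\xi$ and $q:\mathcal Y\to\mathcal B_{\xi(-x)}$ record $E$ and $E'$. On $C\times\mathcal Y$ there is an exact sequence

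$$
0\to q^*V\to p^*V\to\mathcal O_x\boxtimes Q\to0, \tag{2}
$$

where $Q$ is a line bundle on $\mathcal Y$.

The map $p$ is the $\mathbb P^1$-bundle of quotient lines of $E_x$, and $\mathcal O_p(1)=Q$. The map $q$ is the $\mathbb P^1$-bundle of quotient lines $E'/E(-x)$ of $E'_x$. This line is the kernel of $E_x\to E/E'$, and $\det V_x$ is trivial, so $\mathcal O_q(1)\cong Q^{-1}$. Therefore

$$
Rp_*Q^a=S^a_x\quad(a\ge0),\qquad Rq_*Q^b\cong S^{b-2}_x[-1]\quad(b\ge1). \tag{3}
$$

By (2), $p^*W\cong q^*W$ and $p^*L^{-1}\cong q^*L^{-1}\otimes Q$. Hence

$$
p^*(L^{-\ell}\otimes W)\otimes Q^a\cong q^*(L^{-\ell}\otimes W)\otimes Q^{a+\ell}.
$$

Push the left side forward by $p$ and the right side by $q$. This gives the first assertion. In the second, both sides equal $H^*(\mathcal Y,\mathcal O)$. ∎

**Lemma 2.** *Let $F=L^{-\ell}\otimes V_{\mathbf x}$ with $\mathbf x\in C^n$, $\ell\le2$ and $n+\ell<2g$. Then the restriction $H^*(\mathcal B,F)\to H^*(\mathcal B^s,F)$ is an isomorphism. The same therefore holds for direct summands and extensions of such bundles.*

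*Proof.* It suffices to show that $H^*_{\Sigma_e}(\mathcal U_e,F)=0$ for every $e$. Indeed, the inverse system $H^*(\mathcal U_e,F)$ is then constant, so it computes $H^*(\mathcal B,F)$.

The only nonzero local cohomology sheaf of $F$ along $\Sigma_e$ has an exhaustive filtration by order of pole, with quotients

$$
T_j=F|_{\Sigma_e}\otimes\det\nu\otimes\operatorname{Sym}^j\nu,\qquad j\ge0.
$$

We show that each $T_j$ is acyclic on $\Sigma_e$.

Let $\mathbb G_m$ act on a split bundle $A\oplus B\in\Sigma_e$ by $(t,t^{-1})$. Its weights are $\pm1$ on $V_x$, $-e$ on $L$, and $-2$ on $\nu$. So its weights on $T_j$ are at most

$$
\ell e+n-2(e+g-1)\le \ell+n-2g<0.
$$

Consider the map $\Sigma_e\to\operatorname{Pic}C$ recording $A$. By the Leray spectral sequence, we may work over a small affine open set $U$ of its image. Choose a universal $A$ over $U$, and a complex $K^0\to K^1$ of trivial vector bundles on $U$ computing $R\Gamma(C,B^{-1}\otimes A)$. The stack of extensions over $U$ is

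$$[K^1/(K^0\rtimes\mathbb G_m)],$$

where $K^0$ acts by translations through the differential, and $\mathbb G_m$ acts on $K^0$ and $K^1$ with weight $2$.

The cohomology of $T_j$ on this stack is computed by the weight zero part of the standard cochain complex of the group $K^0$. The terms of that complex are

$$\Gamma(K^0\times_U\dots\times_UK^0\times_UK^1,\ T_j).$$

Each is a finitely generated graded module over a polynomial ring over $\mathcal O(U)$ whose variables have weight $-2$. Its highest weight therefore survives restriction to the zero section. The zero section parametrizes split bundles, so this weight is negative. Thus the weight zero part vanishes. ∎

**Corollary 3.**

(a) *Let $\ell\in\{1,2,3\}$ and $\mathbf x\in C^n$, with $n\le2g-3$ and $n\equiv\ell\pmod 2$. Then $L^{-\ell}\otimes V_{\mathbf x}$ is acyclic on $N$.*

(b) *Let $y_j\in C$ be distinct points, and let $a_j\ge0$ satisfy $\sum a_j=2s\le2g-2$. Then*

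$$
R\Gamma\Big(N,\bigotimes_jS^{a_j}_{y_j}\Big)\cong\begin{cases}\mathbb C[-s]&\text{if all }a_j\text{ are even},\\0&\text{otherwise.}\end{cases}
$$

*Proof.* Since $\omega_N=L^{-4}$, Serre duality reduces the case $\ell=3$ to $\ell=1$. In all other cases, Lemma 2 lets us compute on $\mathcal B$.

(a) Apply Lemma 1 with $a=0$, at a point $x$ different from all $x_i$. For $\ell=1$ the right side is zero. For $\ell=2$, applying it $k>i$ times gives

$$H^i(\mathcal B,L^{-2}\otimes V_{\mathbf x})\cong H^{i-k}(\mathcal B_{\Lambda(-kx)},L^{-2}\otimes V_{\mathbf x})=0.$$

(b) Lemma 1 with $\ell=0$ and $x=y_j$ lowers a positive $a_j$ by two and lowers the cohomological degree by one. If some $a_j$ is odd, we reach $S^{-1}_{y_j}=0$. Otherwise, after $s$ steps we reach $H^*(\mathcal B_\xi,\mathcal O)$ with $\xi=\Lambda(-\sum\frac{a_j}{2}y_j)$. By Lemmas 1 and 2, this equals $H^*(\mathcal B,\mathcal O)=H^*(N,\mathcal O)=\mathbb C$. ∎

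## 4. Letting the points move

A *perfect matching* $\mu$ is a partition of $\{1,\dots,2r\}$ into pairs. Let $Z_\mu\cong C^r$ be the locus in $C^{2r}$ where $x_i=x_j$ for every pair $\{i,j\}\in\mu$. Let $Z=\bigcup_\mu Z_\mu$, with its **reduced** structure. It has codimension $r$, and it consists of the tuples in which every point of $C$ occurs an even number of times. Let $\pi:C^{2r}\times N\to C^{2r}$ be the projection.

**Proposition 4.** *For $0\le r\le g-1$,*

$$
R\pi_*(V_1\otimes\dots\otimes V_{2r})\cong M[-r],
$$

*where $M$ is an $\mathfrak S_{2r}$-equivariant line bundle on $Z$. The sheaf $M$ is Cohen–Macaulay. The stabilizer of each point of $Z$ acts trivially on the fibre of $M$ at that point.*

*Proof.* Call the left side $K$. It is a perfect complex whose derived fibre at $\mathbf x$ is $R\Gamma(N,V_{\mathbf x})$.

*Step 1: the fibres.* Let $y_j$ be the distinct entries of $\mathbf x$, with multiplicities $m_j$. By the Clebsch–Gordan rule, $V_{\mathbf x}$ is the direct sum of the bundle of symmetric tensors $\bigotimes S^{m_j}_{y_j}$ and of bundles $\bigotimes S^{a_j}_{y_j}$ with $a_j\equiv m_j\pmod 2$ and $\sum a_j<2r$. Corollary 3(b) now shows:

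* $H^i(N,V_{\mathbf x})=0$ unless $\mathbf x\in Z$ and $0\le i\le r$.
* If $\mathbf x\in Z$, then $H^r(N,V_{\mathbf x})$ is one-dimensional and comes from the symmetric tensors. In particular, the stabilizer $\prod\mathfrak S_{m_j}$ acts trivially on it.

*Step 2: $K$ is a shifted Cohen–Macaulay sheaf.* By Step 1, $K$ is locally a complex of free modules in degrees $0,\dots,r$, and it is exact off $Z$. Consider the spectral sequence

$$
\mathcal Ext^i\big(\mathcal H^{-j}(K^\vee),\mathcal O\big)\Rightarrow\mathcal H^{i+j}(K).
$$

Its nonzero terms have $j\ge0$. They also have $i\ge r$, because the sheaves $\mathcal H^{-j}(K^\vee)$ are supported on $Z$. Hence $K=M[-r]$ for a sheaf $M$ which locally has a free resolution of length $r$. Its support has codimension $r$, so $M$ is Cohen–Macaulay by the Auslander–Buchsbaum formula.

As the top direct image, $M$ commutes with arbitrary base change. By Step 1, its fibres along $Z$ are one-dimensional, with trivial action of the stabilizers. By Nakayama's lemma, $M$ is a line bundle on a Cohen–Macaulay subscheme $Z'\subset C^{2r}$ with $Z'_{\rm red}=Z$.

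*Step 3: $Z'$ is reduced.* A Cohen–Macaulay scheme has no embedded points. So it suffices to show that $Z'$ is smooth at a general point of each $Z_\mu$. By symmetry, take

$$\mathbf z=(y_1,y_1,\dots,y_r,y_r)$$

with the $y_j$ distinct. We claim that every tangent vector $v=(v_1,\dots,v_{2r})\in T_{\mathbf z}Z'$ has $v_1=v_2$. The same then holds for the other pairs, so $T_{\mathbf z}Z'=T_{\mathbf z}Z_\mu$ has dimension $r$, as required.

Subtracting a vector tangent to $Z_\mu$, we may assume $v_1=0$. Regard each $v_i$ as a map $\operatorname{Spec}\mathbb C[\epsilon]\to C$, where $\epsilon^2=0$, and let $V_{v_i}$ be the pullback of $V$. Put $W=V_{v_3}\otimes\dots\otimes V_{v_{2r}}$, with tensor products taken on $\operatorname{Spec}\mathbb C[\epsilon]\times\mathcal B$. Let $\mathcal Y$ be the Hecke correspondence at $x=y_1$. There are isomorphisms of $\mathbb C[\epsilon]$-modules

$$
\begin{aligned}
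\mathbb C[\epsilon]\cong v^*M&\cong H^r(N,V_x\otimes V_{v_2}\otimes W)\\
&\cong H^r(\mathcal B,V_x\otimes V_{v_2}\otimes W)\cong H^r\big(\mathcal Y,Q\otimes p^*(V_{v_2}\otimes W)\big).
\end{aligned}
$$

The first holds because $v$ is tangent to $Z'$, and the second is base change. The third is Lemma 2, applied to an extension of $V_{\mathbf z}$ by itself. The fourth follows from (3).

Let $t$ be a local parameter at $x$. By (2), multiplication by $t$ on $p^*V$ factors through $q^*V$. Also $p^*W\cong q^*W$, since $y_2,\dots,y_r\ne x$. So multiplication by $v_2^*t\in\mathbb C[\epsilon]$ on the last module factors through

$$
H^r\big(\mathcal Y,Q\otimes q^*(V_{v_2}\otimes W)\big).
$$

This group is zero because $Rq_*Q=0$. Thus $v_2^*t$ annihilates $\mathbb C[\epsilon]$, which means that $v_2=0$. ∎

## 5. Passing to symmetric powers

For $D\in C^{(n)}$, let $G_D$ and $\overline G_D$ be the restrictions of $V^{\boxtimes n}$ and $\overline V^{\boxtimes n}$ to $\{D\}\times\mathcal B$.

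**Lemma 5.** *Let $D=x_1+\dots+x_n$.*

(a) *$G_D$ and $\overline G_D$ are direct summands of an iterated extension of copies of $V_{\mathbf x}$.*

(b) *$G_D^\vee\cong\overline G_D$.*

*Proof.* Put $F=V_1\otimes\dots\otimes V_n$.

(a) Both bundles are summands of $(\tau_*F)_D$. A composition series of the structure sheaf of the finite scheme $\tau^{-1}(D)$ filters this bundle with quotients isomorphic to $V_{\mathbf x}$.

(b) Duality for $\tau$ gives an equivariant isomorphism $(\tau_*F)^\vee\cong\tau_*(F^\vee\otimes\omega_\tau)$. Choose an open set $U\subset C$ containing all $x_i$, on which $\Lambda$ and $\omega_C$ are trivial. Then $V^\vee\cong V$ over $U$, so $F^\vee\cong F$ equivariantly over $U^n$.

If $\eta$ generates $\omega_U$, then $\eta_1\wedge\dots\wedge\eta_n$ is an anti-invariant generator of $\omega_{U^n}$. Hence $\omega_\tau\cong\mathcal O\otimes\mathrm{sgn}$ over a neighbourhood of $D$, and there $(\tau_*F)^\vee\cong\tau_*F\otimes\mathrm{sgn}$. Take invariants and restrict to $D$. ∎

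**Proposition 6.** *Let $m\ge n$ and $m+n=2r\le2g-2$. For $D\in C^{(m)}$ and $D'\in C^{(n)}$,*

$$
H^i(N,\overline G_D\otimes G_{D'})\cong\begin{cases}\bigwedge^i\mathbb C^n&\text{if }m=n\text{ and }D=D',\\0&\text{otherwise.}\end{cases}
$$

*Proof.* Put $X=C^{(m)}\times C^{(n)}$, and let $\sigma:C^{2r}\to X$ be the quotient map. Let $P$ be the summand of $\sigma_*M$ on which $\mathfrak S_m$ acts by the sign and $\mathfrak S_n$ acts trivially. By Proposition 4, the derived direct image of $\overline V^{\boxtimes m}\otimes V^{\boxtimes n}$ along $X\times N\to X$ is $P[-r]$. So $R\Gamma(N,\overline G_D\otimes G_{D'})$ is the derived fibre of $P[-r]$ at $(D,D')$.

View a local section $s$ of $P$ as a section of the line bundle $M$ on $Z$. Suppose a matching $\mu$ pairs two indices $i,j\le m$. The transposition $(i\,j)$ fixes $Z_\mu$ pointwise and acts trivially on the fibres of $M$ there, but it sends $s$ to $-s$. So $s$ vanishes at every point of $Z_\mu$.

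If $m>n$, every matching pairs two of the first $m$ indices. Since $Z$ is reduced, $s=0$. Thus $P=0$.

If $m=n$, the remaining matchings pair the first $n$ indices with the last $n$. Their components $Z_\mu$ map to the diagonal $\Delta\subset X$. So if a local function $f$ vanishes on $\Delta$, then $fs$ vanishes at every point of $Z$, and hence $fs=0$. Thus $P$ is an $\mathcal O_\Delta$-module.

The sheaf $\sigma_*M$ is Cohen–Macaulay of dimension $n$, since $\sigma$ is finite. Its summand $P$ is therefore locally free on the smooth $n$-dimensional variety $\Delta$. For reduced $D$, the fibre $\sigma^{-1}(D,D)$ is a free orbit contained in $Z$. So the fibre of $\sigma_*M$ at $(D,D)$ is the regular representation of $\mathfrak S_n\times\mathfrak S_n$, and $P$ has rank one.

Hence $P$ is a line bundle on $\Delta$. The local Koszul resolution of $\mathcal O_\Delta$ gives the stated derived fibres of $P[-n]$. ∎

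## 6. Proof of the theorem

By (1), the functor defining the block $\theta^{-j}\otimes\mathcal G_n$ sends the skyscraper sheaf at $D\in C^{(n)}$ to $L^{n-2j}\otimes G_D$. The same holds with bars. The exponent $n-2j$ is constant along each row of the theorem. On the four rows it equals

$$-2,\quad-1,\quad0,\quad1.$$

**Full faithfulness, and blocks in the same row.** Let $D\in C^{(m)}$ and $D'\in C^{(n)}$, with $n\le m\le g-1$ and $m\equiv n\equiv k\pmod2$. By Lemma 5(b),

$$
\operatorname{Ext}_N^*(L^k\otimes G_D,\ L^k\otimes G_{D'})\cong H^*(N,\overline G_D\otimes G_{D'})\cong\operatorname{Ext}_N^*(L^k\otimes\overline G_{D'},\ L^k\otimes\overline G_D).
$$

For $m=n$, Proposition 6 and criterion (C) show that both functors are fully faithful.

For $m>n$, these groups vanish by Proposition 6. The vanishing on the left gives semiorthogonality in rows 1 and 3, where the indices increase. The vanishing on the right gives it in rows 2 and 4, where they decrease.

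**Blocks in different rows.** Take a block of index $m$ and a block of index $n$ in an earlier row. Only one block has index $g-1$, so $m+n\le2g-3$. We must show that

$$L^{-\ell}\otimes G^\vee\otimes G'$$

is acyclic on $N$. Here $\ell\in\{1,2,3\}$ is the difference of the row numbers, $G\in\{G_D,\overline G_D\}$ with $D\in C^{(m)}$, and $G'\in\{G_{D'},\overline G_{D'}\}$ with $D'\in C^{(n)}$. By Lemma 5(a), this bundle is a summand of an iterated extension of bundles $L^{-\ell}\otimes V_{\mathbf x}$ with $\mathbf x\in C^{m+n}$. It is acyclic by Corollary 3(a).

Each block is admissible, being the image of a fully faithful Fourier–Mukai functor. A semiorthogonal sequence of admissible subcategories generates an admissible subcategory. Hence $D^b(N)=\langle\mathcal A^\perp,\mathcal A\rangle$. ∎
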